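\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\title{A Simpler Proof of the Lower Bound on Parametric Minimum Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle
\begin{abstract}
We give a short, self-contained proof of Eppstein's theorem that a simple graph with $n$ vertices and $m$ edges, whose weights vary linearly with a parameter, can have $\Omega(m\log n)$ different minimum spanning trees, for every $m$ with $2n-3\le m\le\binom n2$.
\end{abstract}

\section{Introduction}

Suppose that the weight of each edge of a graph is a linear function of a real parameter $\lambda$. The \emph{parametric minimum spanning tree problem}~\cite{Gus} asks for the trees that are minimum as $\lambda$ runs over the real line. With $n$ vertices and $m$ edges, these trees can be listed in time $O(mn\log n)$~\cite{FSE}, and the list can be used to optimize trade-offs between two kinds of edge cost~\cite{Kat}. Dey~\cite{Dey} proved that its length is $O(mn^{1/3})$. Eppstein found instances with $\Omega\bigl(m\alpha(n)\bigr)$ trees~\cite{Epp98}, where $\alpha$ is the inverse Ackermann function, and later with $\Omega(m\log n)$ trees~\cite{Epp21}. Here we give a simpler proof of the second bound.

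The only earlier proof that we know is Eppstein's. It repeatedly replaces edges by triangles, and weights the result by three transformed copies of the previous arrangement of lines, one of them reversed. The copies are positioned so that their crossings fall into six consecutive regions, and the changes to the tree are counted region by region, using a perturbation to general position. A second construction, with four-edge paths and two more levels of transformed arrangements, extends the bound to dense graphs. We keep his plan of building a sparse graph recursively and then packing copies of it. We also borrow his ideas of reversing a copy of the weights, and of letting different copies take turns at being lightest.

The main simplification is to \emph{fold} the parameter line. If an edge of increasing weight $w(\lambda)$ is subdivided into halves of weights $w(\lambda)$ and $w(-\lambda)$, it acts as one edge of weight $w(|\lambda|)$. Doing this to every edge plays the sequence of trees twice, first backwards and then forwards. At the fold, every edge outside the tree contributes one more change, in which its two halves trade places. This formula replaces the analysis of the arrangement. The only other fact about parametric weights that we need is that the changes in edge-disjoint copies of a graph can be added together. It serves both in the recursion and in the passage to dense graphs, where the copies can now be placed greedily.

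\section{Background and preliminaries}

Our graphs are connected and have no loops. Parallel edges occur in intermediate steps, but the final graphs are simple. When its edge weights are distinct, a graph has a unique minimum spanning tree, described by the standard \emph{cycle criterion}~\cite{Tar}: an edge is omitted from the tree if and only if it is the heaviest edge of some cycle. In particular, the order of the weights determines the tree.

A \emph{weighting} of a graph gives its edges $e$ pairwise different functions of the form $w_e(\lambda)=a_e\lambda+c_e$. A value of $\lambda$ is \emph{generic} if the numbers $w_e(\lambda)$ are distinct, and we then write $T_\lambda$ for the minimum spanning tree. All but finitely many values are generic. A \emph{breakpoint} is a value that has different trees immediately to its left and right. Translating $\lambda$, or adding one linear function to all the weights, preserves the sequence of trees.

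The values at which a given tree is the unique minimum are the solutions of a system of linear inequalities in $\lambda$, so they form an interval. Hence no tree returns once it has been left, and a weighting with $b$ breakpoints has $b+1$ different trees. Let $\beta(G)$ be the largest number of breakpoints of any weighting of $G$.

\section{Replacing edges by four-cycles}

Let $2G$ be the graph obtained from $G$ by replacing each edge with two parallel edges. Let $S(G)$ be obtained from $G$ by subdividing each edge, at a new vertex, into two \emph{halves}. The well-known \emph{diamond graphs} (see, e.g.,~\cite{GNRS}) are defined by
\[
D_0=K_2,\qquad D_{i+1}=S(2D_i).
\]
Each step turns every edge into a four-cycle. Thus $D_i$ has $4^i$ edges and, being connected, at most $4^i+1$ vertices. For $i\ge1$ it is simple and contains a cycle, so it has at most $4^i$ vertices.

For fixed weights, a subdivided edge behaves like its heavier half.

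\begin{lemma}
\label{lem:halves}
Let the edges of $S(G)$ have distinct real weights. Give each edge of $G$ the weight of its heavier half, and let $T$ be the minimum spanning tree of $G$. Then the minimum spanning tree of $S(G)$ omits exactly the heavier halves of the edges outside $T$.
\end{lemma}

\begin{proof}
The cycles of $S(G)$ are the subdivided cycles of $G$. The heaviest edge of a subdivided cycle is the heavier half of the heaviest edge of the original cycle. Now apply the cycle criterion.
\end{proof}

\section{Weighted diamond graphs}

We begin with the folding step. Each edge is folded at a slightly different point, so that the additional changes happen one at a time.

\begin{lemma}
\label{lem:fold}
If $G$ has $N$ vertices and $M$ edges, then
\[
\beta\bigl(S(G)\bigr)\ge 2\beta(G)+M-N+1.
\]
\end{lemma}

\begin{proof}
Let $b=\beta(G)$ and $r=M-N+1$. Take a weighting of $G$ and generic values $x_0<x_1<\dots<x_b$ with different trees. By translating $\lambda$ and adding a large multiple of $\lambda$ to all weights, we may assume that $x_0=0$ and that every $w_e$ has positive slope. Choose $\varepsilon>0$ so small that
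\begin{itemize}
\item the $2b+1$ open intervals of radius $\varepsilon$ centered at $0,\pm x_1,\dots,\pm x_b$ are disjoint, and
\item for each $s$, the strict order of the numbers $w_e(x_s)$ is unchanged when their arguments are moved, independently, by less than $2\varepsilon$.
\end{itemize}
Pick distinct numbers $\delta_e\in(0,\varepsilon)$, and give the halves of each edge $e$ the weights
\[
w_e(\lambda-\delta_e)\qquad\text{and}\qquad w_e(\delta_e-\lambda).
\]
These functions are pairwise different: halves of the same edge have opposite slopes, and halves of different edges differ at $\lambda=0$. The two halves of $e$ change order at $\lambda=\delta_e$, and the heavier one always has weight $w_e(|\lambda-\delta_e|)$.

If $\lambda$ lies in the interval around $x_s$ or $-x_s$, then every $|\lambda-\delta_e|$ differs from $x_s$ by less than $2\varepsilon$. So, by Lemma~\ref{lem:halves}, at generic values in these intervals the tree of $S(G)$ omits exactly the heavier halves of the edges outside $T_{x_s}$. It follows that neighboring intervals have no tree in common. It also follows that, within the central interval, the tree changes at $\delta_e$ for each of the $r$ edges $e$ outside $T_0$.

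Choose $r+1$ generic values in the central interval, separated by these $r$ points, and one generic value in each of the other $2b$ intervals. Consecutive chosen values have different trees, so there are at least $2b+r$ breakpoints.
\end{proof}

Next we let several copies of a graph take turns. The tangents to a parabola play the role of the convex chain in~\cite{Epp21}. The copies may share vertices, and they need not span the larger graph.

\begin{lemma}
\label{lem:copies}
If $H$ contains $k$ edge-disjoint copies of $G$, then $\beta(H)\ge k\beta(G)$.
\end{lemma}

\begin{proof}
Take a weighting of $G$ with $\beta(G)$ breakpoints, all in an interval $I=(-R,R)$ with $R>0$, and put $q_e(x)=w_e(x)+x^2$. For a large number $L>2R$ and for $j=1,\dots,k$, give edge $e$ of the $j$th copy $G_j$ the weight
\[
q_e(\lambda-jL)-\lambda^2,
\]
which is linear in $\lambda$. The common term $-\lambda^2$ does not affect the order of the weights. Ignoring it, at $\lambda=jL+x$ with $x\in I$, edge $e$ of $G_h$ has weight $q_e\bigl(x+(j-h)L\bigr)$. For $h=j$ this is bounded independently of $L$. For $h\ne j$ it tends to $+\infty$ with $L$, uniformly in $x$. We can therefore fix $L$, and then give any remaining edges of $H$ distinct large constant weights, so that for every $j$ the edges of $G_j$ are lighter than all other edges throughout $jL+I$. Among themselves they are ordered like the numbers $w_e(x)$. In particular, all the weight functions are different.

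For generic $\lambda=jL+x$ in this interval, a cycle whose heaviest edge is in $G_j$ lies entirely in $G_j$. By the cycle criterion, the tree of $H$ then meets $G_j$ exactly in its copy of $T_x$. So each of the $k$ disjoint intervals $jL+I$ contains at least $\beta(G)$ breakpoints.
\end{proof}

\begin{lemma}
\label{lem:diamond}
For all $i\ge0$, $\beta(D_i)\ge i\,4^{i-1}$.
\end{lemma}

\begin{proof}
The graph $2D_i$ has $2\cdot4^i$ edges and at most $4^i+1$ vertices, and it consists of two edge-disjoint copies of $D_i$. Lemmas~\ref{lem:fold} and~\ref{lem:copies} give
\[
\beta(D_{i+1})\ge 2\beta(2D_i)+4^i\ge 4\beta(D_i)+4^i.
\]
The claim follows by induction from $\beta(D_0)=0$.
\end{proof}

\section{Greedy packing into dense graphs}

It remains to find many edge-disjoint diamond graphs in a simple graph, a task that involves no weights. We use a standard way of embedding a subdivision, placing the original vertices first and the subdividing vertices afterwards. Much stronger embedding and packing theorems are known~\cite{Alon,ABHP}, but we do not need them.

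\begin{lemma}
\label{lem:pack}
Let $i\ge1$ and $4^i\le n/2$. If at most $n^2/16$ edges of $K_n$ are marked, then $K_n$ contains a copy of $D_i$ with no marked edge.
\end{lemma}

\begin{proof}
The graph $D_i=S(2D_{i-1})$ has at most $n/2$ vertices. Call those of $D_{i-1}$ \emph{old} and the others \emph{new}. Every edge joins an old vertex to a new one, and every new vertex has two neighbors.

The marked edges have at most $n^2/8$ ends, so at least $n/2$ vertices of $K_n$ meet at most $n/4$ marked edges each. Place the old vertices at distinct vertices of this kind. Then place the new vertices one at a time. At each step fewer than $n/2$ positions are occupied, and at most $n/4+n/4$ positions are joined by a marked edge to one of the two required neighbors. Some position is therefore available.
\end{proof}

We can now deduce Eppstein's theorem.\footnote{The arXiv version of~\cite{Epp21} misprints the upper limit $\binom n2$ as $\binom m2$. It also allows $n=1$, where the bound is zero.}

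\begin{theorem}
For all integers $n\ge2$ and $m$ with $2n-3\le m\le\binom n2$, some simple connected graph with $n$ vertices and $m$ edges has a weighting with at least $\frac1{160}\,m\log_2 n$ different minimum spanning trees.
\end{theorem}

\begin{proof}
For $n\le7$ the bound is less than one, and any simple connected graph of the required size will do. For $n\ge8$, let $i\ge1$ be the largest integer with $4^i\le n/2$. Then $\log_2n<2i+3\le5i$.

Start with no edge of $K_n$ marked. As long as fewer than $m/8$ edges are marked, find an unmarked copy of $D_i$ and mark its edges. Lemma~\ref{lem:pack} permits this because $m/8\le n^2/16$. We end with $k$ edge-disjoint copies, where
\[
m/8\le k\,4^i<m/8+n/2.
\]
Add at most $n-1$ edges to their union to connect all $n$ vertices. The number of edges is then less than $m/8+3n/2-1$, which is at most $m$ because $m\ge2n-3$ and $n\ge8$. Add further edges of $K_n$ to obtain a graph $H$ with exactly $m$ edges. By Lemmas~\ref{lem:copies} and~\ref{lem:diamond},
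\[
\beta(H)\ge k\,i\,4^{i-1}\ge\frac{mi}{32}\ge\frac{m\log_2n}{160},
\]
and a weighting with $\beta(H)$ breakpoints has $\beta(H)+1$ different trees.
\end{proof}

\section{Conclusions}

The $\Omega(m\log n)$ bound rests on two inequalities. Subdivision at least doubles the number of breakpoints and adds one for each non-tree edge, and the breakpoints of edge-disjoint copies add up. Since diamond graphs are series-parallel, Lemma~\ref{lem:diamond} also recovers Eppstein's $\Omega(n\log n)$ bound for planar graphs and for graphs of treewidth two. We have not tried to optimize constants, and his count for these sparse graphs has a better leading constant than ours.

The recurrence in Lemma~\ref{lem:fold} has the same form as those behind the classical $\Omega(n\log n)$ lower bound for halving lines~\cite{ELSS}. T\'oth~\cite{Toth} improved that bound to $n\,2^{\Omega(\sqrt{\log n})}$. Is there a corresponding improvement for spanning trees?

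\begin{thebibliography}{99}

\bibitem{ABHP}
P. Allen, J. B\"ottcher, J. Hladk\'y, and D. Piguet.
Packing degenerate graphs.
\emph{Advances in Mathematics} 354:106739, 2019.

\bibitem{Alon}
N. Alon.
Subdivided graphs have linear Ramsey numbers.
\emph{Journal of Graph Theory} 18:343--347, 1994.

\bibitem{Dey}
T. K. Dey.
Improved bounds for planar $k$-sets and related problems.
\emph{Discrete \& Computational Geometry} 19:373--382, 1998.

\bibitem{Epp98}
D. Eppstein.
Geometric lower bounds for parametric matroid optimization.
\emph{Discrete \& Computational Geometry} 20:463--476, 1998.

\bibitem{Epp21}
D. Eppstein.
A stronger lower bound on parametric minimum spanning trees.
arXiv:2105.05371, 2021. Also in \emph{Proc. WADS 2021}, LNCS 12808, pp.~343--356, and \emph{Algorithmica} 85:1738--1753, 2023. Our comparisons refer to the arXiv version.

\bibitem{ELSS}
P. Erd\H{o}s, L. Lov\'asz, A. Simmons, and E. G. Straus.
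Dissection graphs of planar point sets.
In \emph{A Survey of Combinatorial Theory}, pp.~139--149. North-Holland, 1973.

\bibitem{FSE}
D. Fern\'andez-Baca, G. Slutzki, and D. Eppstein.
Using sparsification for parametric minimum spanning tree problems.
\emph{Nordic Journal of Computing} 3:352--366, 1996.

\bibitem{GNRS}
A. Gupta, I. Newman, Y. Rabinovich, and A. Sinclair.
Cuts, trees and $\ell_1$-embeddings of graphs.
\emph{Combinatorica} 24:233--269, 2004.

\bibitem{Gus}
D. Gusfield.
Bounds for the parametric minimum spanning tree problem.
In \emph{Proc. West Coast Conference on Combinatorics, Graph Theory and Computing}, Humboldt State University, 1979.

\bibitem{Kat}
N. Katoh.
Bicriteria network optimization problems.
\emph{IEICE Transactions on Fundamentals} E75-A:321--329, 1992.

\bibitem{Tar}
R. E. Tarjan.
\emph{Data Structures and Network Algorithms}.
SIAM, 1983.

\bibitem{Toth}
G. T\'oth.
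Point sets with many $k$-sets.
\emph{Discrete \& Computational Geometry} 26:187--194, 2001.

\end{thebibliography}
\end{document}
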